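\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\sl Global attraction of invariant tori\\ in weakly damped contact Hamiltonian systems}
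\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dissipative counterpart of the measure estimate of classical KAM theory. Consider an analytic $\ep$-perturbation of a quasi-convex integrable contact Hamiltonian system with damping $\lambda$, in any number of degrees of freedom. An attracting Diophantine Legendrian torus persists as an invariant graph, and it attracts any given compact part of its unperturbed basin up to a set of measure $O(\sqrt\ep)$. No parameter is adjusted, the momenta may be coupled to the contact variable, and the damping may be as small as $\exp(-\ep^{-a})$. The exceptional set is empty for $\lambda\geqslant C\ep$. The order $\sqrt\ep$, the threshold $\lambda\asymp\ep$, and the stretched exponential form of the lower bound on $\lambda$ are optimal. With two frequencies, and with parameters chosen to make the torus quasi-periodic, the exceptional set has measure at most $\ep^{1/2-o(1)}$ uniformly for all $0<\lambda\leqslant1$. This applies to the dissipative spin--orbit equation.
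\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, we ask how much of the phase space is attracted by an invariant Legendrian torus when the damping is weak. On $T^*\T^n\times\R$, with $\alpha=dz-p\cdot dq$, a contact Hamiltonian $H$ generates the system
\[
 \dot q=H_p,\quad \dot p=-H_q-pH_z,\quad \dot z=p\cdot H_p-H.
\]
We consider analytic Hamiltonians of the form
\begin{equation}\label{eq:family}
 H(q,p,z)=h(p,\lambda z)+\ep P(q,p,\lambda z),\qquad 0<\lambda\leqslant1.
\end{equation}
For $h(p,\zeta)=\omega\cdot p+\frac12|p|^2+\zeta$ and $P=V(q)$, this gives Newton's equation with friction and a constant torque,
\[
 \ddot q+\ep DV(q)=-\lambda(\dot q-\omega).
\]
Along its orbits $z$ reaches values of order $1/\lambda$, so the variable of order one is $\zeta=\lambda z$. General functions $h$ and $P$ couple $\zeta$ to the momenta.

If $h(0)=0$ and $h_\zeta(0)>0$, the zero section is an attracting torus for $\ep=0$, with frequency $\omega=h_p(0)$. For Diophantine $\omega$, Tong, Li and Zhao \cite{TLZ} proved that it persists with this frequency, uniformly in $\lambda$, after $n+1$ parameters are adjusted. They also proved local attraction, on a neighborhood that shrinks with the damping.

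Conservative KAM tori describe most motions because their complement has measure $O(\sqrt\ep)$; see \cite{Poschel82,AKN}. In a damped system the torus is isolated, and the corresponding quantity is the measure of its basin. The difficult case is $\lambda\ll\ep$. An orbit then needs a time of order $1/\lambda$ to approach the torus. On the way it crosses resonances at which the conservative force is much stronger than the friction, and some of these resonances carry attractors of their own.

Assume that $h$ is quasi-convex in $p$, and fix a compact part of the unperturbed basin. We prove the following bounds for the set $\cE$ of its points that are not attracted by the torus.
\begin{center}
\begin{tabular}{llll}
\hline
Damping & Dimension & Parameters & Exceptional set\\ \hline
$C\ep\leqslant\lambda\leqslant1$ & any $n$ & not adjusted & $\cE=\varnothing$\\
$\exp(-\ep^{-a})\leqslant\lambda\leqslant1$ & any $n$ & not adjusted & $|\cE|\leqslant C\sqrt\ep$\\
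$0<\lambda\leqslant1$ & $n=2$, $h_p\ne0$ & as in \cite{TLZ} & $|\cE|\leqslant\ep^{1/2-o(1)}$\\ \hline
\end{tabular}
\end{center}
The first two lines are Theorem~\ref{thm:main}. They are optimal apart from the values of $C$ and $a$. The last line is Theorem~\ref{thm:two}. When the parameters are adjusted, every attracted orbit that we construct converges exponentially to a quasi-periodic orbit of frequency $\omega$.

\subsection{Relation to earlier work}

Quasi-periodic attractors were constructed uniformly in the dissipation in \cite{CC09} for the spin--orbit problem, in \cite{CCL13} for conformally symplectic systems, and in \cite{TLZ} for contact systems. The nearby dynamics is described in \cite{CCLlocal} and \cite[Section~7]{TLZ}. Basins in the spin--orbit problem were measured numerically in \cite{CC08}. We know of no earlier proof that such a torus attracts most initial conditions when $\lambda\ll\ep$.

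A direct use of normal hyperbolicity \cite{Fenichel} gives an invariant graph only for $\lambda\gg\sqrt\ep$. The idea of applying it after a normal form at a Diophantine frequency is due to Chenciner \cite{Chenciner}; see also \cite{Massetti}, and \cite{KMW} for recent work on invariant graphs of dissipative twist maps. Section~\ref{sec:local} adapts this idea. Our main contribution is the global estimate.

In the averaging theorems of Kasuga \cite{Kasuga} and Neishtadt \cite{Neishtadt}, the time scale is the inverse of the size of the whole perturbation. For \eqref{eq:family} this is $1/(\ep+\lambda)$, and the friction has no visible effect on that scale if $\lambda\ll\ep$. We take from those works the use of Liouville's formula to bound the time spent near resonances. Passage through a single resonance and capture into it are surveyed in \cite[Chapter~6]{AKN}. Our normal form and confinement argument are contact versions of those in Nekhoroshev theory \cite{Nekhoroshev,BG,Poschel93}. The interpolation in Section~\ref{sec:two} is modeled on integrability over Cantor sets \cite{Poschel82}.

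\subsection{Proof outline and organization}

We divide time into intervals on which the friction moves $y=(p,\zeta)$ by about $\ep^{2/5}$. On each interval we compare the motion with the unperturbed drift. Up to a negligible term, the difference is bounded by $\lambda\int B(y(t))\,dt$, where $B$ is an explicit function concentrated near resonances and $\int B\,dy=O(\sqrt\ep)$. The essential point is that this bound has the factor $\lambda$, although the forces have size $\ep$. Liouville's formula then shows that most orbits reach a neighborhood of the torus in which every orbit is attracted.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:nf} gives the normal form, and Section~\ref{sec:local} constructs the torus and its local basin. Section~\ref{sec:res} proves the estimate on one time interval, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:two} treats two frequencies. Section~\ref{sec:examples} proves optimality and discusses the spin--orbit equation.

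\section{Analytic framework and attraction theorems}\label{sec:main}

\subsection{Notation and fixed data}

Let $\T^n=\R^n/(2\pi\Z)^n$. We use the coordinates $x=(q,y)$, with $y=(p,\zeta)$ and $\zeta=\lambda z$. For a set, $|\cdot|$ is Lebesgue measure in these coordinates; for a vector, it is the Euclidean norm. The contact form is $\alpha=\lambda^{-1}d\zeta-p\cdot dq$. The field $X_Q$ of a function $Q(q,y)$ is
\begin{equation}\label{eq:field}
 \dot q=Q_p,\quad \dot p=-Q_q-\lambda pQ_\zeta,\quad
 \dot\zeta=\lambda(p\cdot Q_p-Q).
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:identities}
 X_Q(Q)=-\lambda QQ_\zeta,\quad
 \mathcal L_{X_Q}\alpha=-\lambda Q_\zeta\alpha,\quad
 \operatorname{div}X_Q=-(n+1)\lambda Q_\zeta.
\end{equation}
If $Q=h(y)$, then $\dot y=\lambda F_h(y)$, where
\begin{equation}\label{eq:drift}
 F_h=(-h_\zeta p,\ p\cdot h_p-h),\qquad Dh\cdot F_h=-hh_\zeta.
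\end{equation}

For $U\subset\R^{n+1}$, let $\cD(U;s,r)$ be the set of complex $(q,y)$ with $|\operatorname{Im}q|_\infty<s$ and $\dist(y,U)<r$. All holomorphic Hamiltonians and coordinate changes below are real at real points. Fix $0<s_0,r_0\leqslant1$ and a bounded open set $G\subset\R^{n+1}$ containing $0$. We assume that $h$ and $P$ are holomorphic on $\cD(G;s_0,r_0)$, that $h$ is bounded, and that $|P|\leqslant1$. We make two hypotheses on $h$.
\begin{itemize}
\item[(H1)] \emph{Quasi-convexity.} There are $m,M>0$ such that
\[
 v\cdot h_{pp}(y)v+M\bigl(h_p(y)\cdot v\bigr)^2\geqslant m|v|^2,
 \qquad y\in G,\ v\in\R^n.
\]
\item[(H2)] \emph{An attracting Diophantine torus.} One has $h(0)=0$ and $h_\zeta(0)=1$. The vector $\omega=h_p(0)$ satisfies $|k\cdot\omega|\geqslant\gamma|k|_1^{-\tau}$ for all $k\in\Z^n\setminus\{0\}$, with some $\gamma,\tau>0$.
\end{itemize}
The value $h_\zeta(0)=1$ only fixes the unit of $\lambda$. Write $F=F_h$, let $\bar\varphi_t$ be its flow, and let $\varphi_t$ be the flow of $X_H$. Then $F(0)=0$ and $DF(0)=-I$. We denote by $\mathcal A$ the open set of points whose forward $\bar\varphi$-orbit stays in $G$ and tends to $0$. Thus $\T^n\times\mathcal A$ is the unperturbed basin.

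\subsection{The attraction theorem}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Let $Y\subset\mathcal A$ be compact and let $\rho>0$. There are $a,\ep_*,C_*>0$, independent of $P$, such that the following holds for
\[
 0<\ep\leqslant\ep_*,\qquad \exp(-\ep^{-a})\leqslant\lambda\leqslant1.
\]
\begin{itemize}
\item[\textup{(i)}] There is $u\in C^{1,1}(\T^n)$ with
\[
 h(Du,\lambda u)+\ep P(q,Du,\lambda u)=0,\qquad |Du|+\lambda|u|\leqslant\sqrt\ep.
\]
The Legendrian graph $\cT=\{(q,Du(q),\lambda u(q))\}$ is invariant.
\item[\textup{(ii)}] There is a set $\cE\subset\T^n\times Y$ with
\[
 |\cE|\leqslant C_*\sqrt\ep
\]
such that the forward orbit of every $x\in(\T^n\times Y)\setminus\cE$ stays in $\T^n\times G$ and satisfies $|y(t)-\bar\varphi_{\lambda t}(y(0))|\leqslant\rho$ for all $t\geqslant0$. Moreover, for some $x_\infty\in\cT$,
\begin{equation}\label{eq:phase}
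 \dist(\varphi_tx,\varphi_tx_\infty)=O(e^{-\lambda t/2})\qquad(t\to\infty).
\end{equation}
\item[\textup{(iii)}] If $\lambda\geqslant C_*\ep$, one can take $\cE=\varnothing$.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $H$ extends continuously to $T^*\T^n\times\R$ and is strictly increasing in $z$. Then $u$ is the only continuous viscosity solution of $H(q,Dv,v)=0$, as one sees by using $u$ as a test function at the extrema of $v-u$.
\end{remark}

\begin{remark}
Some relation between the damping and the dependence on $z$, such as that in \eqref{eq:family}, is necessary. For $H=\omega\cdot p+\lambda z+z^2$, all orbits with $z<-\lambda$ escape; compare \cite[Section~7.2]{TLZ}.
\end{remark}

\subsection{Quasi-periodic tori and arbitrarily small damping}

The flow on $\cT$ need not be quasi-periodic. We now add the following assumption on $H$.
\begin{itemize}
\item[(T)] There is a $C^1$ embedding $K:\T^n\to\T^n\times G$ with $K^*\alpha=0$, $X_H\circ K=DK\,\omega$, and $\|K-(\mathrm{id},0)\|_{C^1}\leqslant\sqrt\ep$.
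\end{itemize}
It can always be arranged by adjusting parameters. Let $R_0$ and $P$ be bounded and holomorphic near the zero section, let $R_0$ vanish there to second order, and let $\omega$ be Diophantine. By \cite[Theorem~2.1]{TLZ}, for small $\ep$ and $|\lambda|\leqslant1$ there are $\xi,e$ with $|\xi-\omega|+|e|\leqslant C\ep$ such that
\[
 \xi\cdot p+\lambda z+R_0+\ep P-e
\]
has an analytic invariant Legendrian torus of frequency $\omega$. Its parameterization is $C\ep$-close to the zero section in $C^2$, and the constants depend on $R_0,P$ only through their bounds. Apply this with $R_0=h(p,\lambda z)-\omega\cdot p-\lambda z$. Then $H+(\xi-\omega)\cdot p-e$ satisfies (T), and it has the form \eqref{eq:family} with $C\ep$ in place of $\ep$. This is our only use of a KAM theorem.

\begin{corollary}\label{cor:qp}
In Theorem~\ref{thm:main}, assume also \textup{(T)}. Then $\cT=K(\T^n)$. For each $x\in(\T^n\times Y)\setminus\cE$ there is $\theta\in\T^n$ such that
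\begin{equation}\label{eq:qp}
 \dist\bigl(\varphi_tx,K(\theta+\omega t)\bigr)=O(e^{-\lambda t/2}).
\end{equation}
In particular, the time averages along this orbit converge to the image of Haar probability under $K$.
\end{corollary}

\begin{theorem}\label{thm:two}
Let $n=2$. Assume \textup{(H1)}, \textup{(H2)}, and $h_p\ne0$ on $G$. For every compact $Y\subset\mathcal A$ and every $\nu>0$ there is $\ep_*>0$ with the following property. If $0<\ep\leqslant\ep_*$, $0<\lambda\leqslant1$, and \textup{(T)} holds, then \eqref{eq:qp} holds for all $x\in\T^2\times Y$ outside a set of measure $\ep^{1/2-\nu}$.
\end{theorem}

\begin{remark}
We prove nothing about the basin when $n\geqslant3$ and $\lambda<\exp(-\ep^{-a})$. In that range Arnold diffusion may be faster than the drift caused by friction. We have not tried to optimize $a$.
\end{remark}

\subsection{Constants}

The letters $C,c$ denote positive constants that do not depend on $P,\ep,\lambda$ or $a$. In Sections~\ref{sec:local}--\ref{sec:proof} we put
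\begin{equation}\label{eq:N}
 \eta=\frac1{100(n+1)},\qquad N=\lceil5\ep^{-a}\rceil,
 \qquad\text{so that}\quad 2^{-N}\leqslant\lambda^3.
\end{equation}
Only finitely many powers $N^C$ will occur. We choose $a$ so small that all of them are at most $\ep^{-\eta/20}$ for small $\ep$. The threshold $\ep_*$ is chosen last.

\section{A contact normal form}\label{sec:nf}

Let $\Phi_t$ be the flow of $X_\chi$, and write $\Phi_t^*\alpha=c_t\alpha$. Then $\Phi_t^*X_Q=X_{\mathcal P_tQ}$, where $\mathcal P_tQ=c_t^{-1}Q\circ\Phi_t$. By \eqref{eq:identities},
\begin{equation}\label{eq:lie}
 \frac d{dt}\mathcal P_tQ=\mathcal P_tL_\chi Q,\qquad
 L_\chi Q=X_\chi(Q)+\lambda\chi_\zeta Q.
\end{equation}

\begin{lemma}\label{lem:nf}
Put $A=3n+4$. Let $U\subset\R^{n+1}$, let $\cM\subset\R^n$ be a linear subspace, and let $N$ be an integer. Let $1/N\leqslant s\leqslant1$ and $0<r,\delta\leqslant1$. Suppose that $h_0(y)$ and $f(q,y)$ are holomorphic on $\cD(U;s,r)$, and that on this domain $|y|,|h_0|,|Dh_0|\leqslant M_0$, $|f|\leqslant\mu$, and
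\[
 |k\cdot\partial_ph_0|\geqslant\delta\qquad
 (k\in\Z^n\setminus\cM,\ |k|_1\leqslant N^3).
\]
If $N\geqslant N_*(n,M_0)$ and $(\mu+\lambda)N^A\leqslant\delta r$, there is a contact map $\Psi$ that carries $X_{h_0+f}$ to $X_{h_0+g+f_*}$, with these properties.
\begin{itemize}
\item[\textup{(a)}] The functions $g,f_*$ are holomorphic on $\cD(U;s/2,r/2)$, with $|g|\leqslant2\mu$ and $|f_*|\leqslant2^{-N}\mu$. All harmonics of $g$ lie in $\cM$.
\item[\textup{(b)}] Both $\Psi$ and $\Psi^{-1}$ map $\cD(U;s/4,r/4)$ holomorphically into $\cD(U;s/3,r/3)$. They move $q$ by at most $N^A\mu/(\delta r)$ and $y$ by at most $N^A\mu/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=s/(4N)\geqslant1/(4N^2)$, $\varrho=r/(4N)$, and $\cD_j=\cD(U;s-2j\sigma,r-2j\varrho)$. Note that $\lambda\leqslant\varrho$. Suppose that after $j<N$ steps the Hamiltonian on $\cD_j$ is $H_j=h_0+g_j+f_j$, where
\[
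 |f_j|\leqslant\mu_j:=2^{-j}\mu,\qquad |g_j|\leqslant2\mu-2\mu_j,
\]
and the harmonics of $g_j$ lie in $\cM$. Write $f_j=f'+f''+f'''$. Here $f'$ contains the harmonics in $\cM$, $f''$ the other harmonics with $|k|_1\leqslant N^3$, and $f'''$ the rest. Since $f'$ is an average of translates of $f_j$, we have $|f'|\leqslant\mu_j$. On $\cD_{j+1/4}$, for large $N$,
\[
 |f'''|\leqslant\mu_j\sum_{|k|_1>N^3}e^{-\sigma|k|_1/2}\leqslant\mu_j/8.
\]
Define
\[
 \chi=\sum_k\frac{f''_k(y)}{ik\cdot\partial_ph_0(y)}e^{ik\cdot q},
 \qquad\text{so that}\quad |\chi|\leqslant\chi_*:=CN^{3n}\mu_j/\delta\quad\text{on }\cD_j.
\]
Then $\chi_*/(\sigma\varrho)\leqslant C2^{-j}/N$. On $\cD_{j+1/4}$, the angular and normal components of $X_\chi$ are bounded by $C\chi_*/\varrho$ and $C\chi_*/\sigma$. Hence the flow maps $\cD_{j+1}$ into $\cD_{j+1/2}$ for $|t|\leqslant1$, with $|c_t^{-1}|\leqslant2$.

By \eqref{eq:lie}, $L_\chi h_0=-f''+\lambda R$, where
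\[
 R=-\chi_\zeta\,p\cdot\partial_ph_0+(p\cdot\chi_p-\chi)\partial_\zeta h_0+\chi_\zeta h_0.
\]
On $\cD_{j+1/4}$ we have $|R|\leqslant C\chi_*/\varrho$, and so $|L_\chi h_0|\leqslant3\mu_j$. Cauchy's estimate and $\lambda\leqslant\varrho$ also give
\[
 \sup_{\cD_{j+1/2}}|L_\chi Q|\leqslant\frac{C\chi_*}{\sigma\varrho}\sup_{\cD_{j+1/4}}|Q|.
\]
Now $\mathcal P_1H_j=h_0+g_{j+1}+f_{j+1}$, with $g_{j+1}=g_j+f'$ and
\[
 f_{j+1}=f'''+\lambda R+\int_0^1\mathcal P_tL_\chi\bigl[(1-t)L_\chi h_0+g_j+f_j\bigr]\,dt.
\]
On $\cD_{j+1}$,
\[
 |f_{j+1}|\leqslant\frac{\mu_j}8+\frac{C\chi_*(\mu+\lambda)}{\sigma\varrho}
 \leqslant\Bigl(\frac18+\frac CN\Bigr)\mu_j\leqslant\mu_{j+1}.
\]
This closes the induction. Let $\Psi^{-1}$ be the composition of the $N$ time-one maps. Summing the bounds on their fields gives (b), both for this map and for its inverse.
\end{proof}

\section{The invariant graph and its local basin}\label{sec:local}

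\begin{lemma}\label{lem:graph}
Let $\mathbb B\subset G$ be a closed ball with center $y_*$ and radius $d\leqslant1$. Let $Q=h_0(y)+f(q,y)$ be smooth near $\T^n\times\mathbb B$. Suppose that on this set
\[
 |D^2h_0|\leqslant M_1,\quad |DF_{h_0}+I|\leqslant\tfrac14,\quad Q_\zeta\geqslant\tfrac12,
 \quad \|f\|_{C^2}\leqslant\mu\leqslant c_0\lambda^2d,
\]
and that $|F_{h_0}(y_*)|\leqslant d/4$. Here $M_1\geqslant1$, and $c_0$ is small in terms of $M_1$ and $G$. Then $\T^n\times\mathbb B$ is forward invariant under $X_Q$. Its maximal invariant subset $\cT_0$ is a Lipschitz graph over $\T^n$, with Lipschitz constant at most $\lambda$, and
\[
 |y-y_*|\leqslant2|F_{h_0}(y_*)|+C\mu/\lambda\quad\text{on }\cT_0.
\]
The function $Q$ vanishes on $\cT_0$, and $\alpha$ vanishes on its tangent planes wherever they exist. Every orbit in $\T^n\times\mathbb B$ satisfies \eqref{eq:phase} with some $x_\infty\in\cT_0$.
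\end{lemma}

\begin{proof}
In this proof $\varphi_t$ is the flow of $X_Q$. The field differs from $(\partial_ph_0,\lambda F_{h_0})$ by $O(\mu)$ in $C^1$. Thus
\[
 \frac d{dt}|y-y_*|\leqslant-\tfrac34\lambda|y-y_*|+\lambda|F_{h_0}(y_*)|+C\mu.
\]
This gives forward invariance and the bound on $\cT_0=\bigcap_{t\geqslant0}\varphi_t(\T^n\times\mathbb B)$.

For two distinct orbits lifted to $\R^n\times\mathbb B$, put $U=|\Delta q|$ and $V=|\Delta y|$. Then
\[
 |\dot U|\leqslant M_1V+C\mu(U+V),\qquad \dot V\leqslant-\tfrac34\lambda V+C\mu(U+V).
\]
With $\vartheta=\lambda/(16M_1)$ and $c_0$ small, we obtain
\begin{equation}\label{eq:cone}
 |\dot U|\leqslant\tfrac18\lambda U\quad\text{if }V\leqslant\vartheta U,
 \qquad \dot V\leqslant-\tfrac12\lambda V\quad\text{if }V\geqslant\vartheta U.
\end{equation}
So $V/U$ strictly decreases where $V=\vartheta U$, and the cone $V\leqslant\vartheta U$ is forward invariant. A pair outside the cone stays outside it in backward time, and then $V$ grows exponentially. Hence any two points of $\cT_0$ are in the cone. For each $t$, the projection of $\varphi_t(\T^n\times\{y_*\})$ covers $\T^n$, by homotopy. By compactness so does that of $\cT_0$. This proves the graph property.

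Given $x$ and $t>0$, choose a lifted point $x_t\in\cT_0$ such that $\varphi_tx_t$ and $\varphi_tx$ have the same lifted angle. For this pair $V\geqslant\vartheta U$ throughout $[0,t]$. Therefore $\vartheta U(t')\leqslant V(t')\leqslant2de^{-\lambda t'/2}$ for $t'\in[0,t]$. Any limit point $x_\infty$ of $x_t$ satisfies \eqref{eq:phase}.

If $v$ is tangent to $\cT_0$, then \eqref{eq:cone} gives $|D\varphi_{-t}v|\leqslant2e^{\lambda t/8}|v|$. By \eqref{eq:identities},
\[
 |\alpha(v)|\leqslant e^{-\lambda t/2}|\alpha(D\varphi_{-t}v)|\to0.
\]
In the same way, $|Q|\leqslant e^{-\lambda t/2}|Q\circ\varphi_{-t}|\to0$ on $\cT_0$.
\end{proof}

\begin{proposition}\label{prop:local}
In the setting of Theorem~\ref{thm:main}, assertion \textup{(i)} holds. Put $d=N^{-3\tau-6}$. Every orbit starting in $\T^n\times\{|y|\leqslant d\}$ stays in $|y|\leqslant Nd$ and satisfies \eqref{eq:phase}. Every compact invariant subset of $\T^n\times\{|y|\leqslant d\}$ lies in $\cT$.
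\end{proposition}

\begin{proof}
Put $r=N^{-3\tau-5}$ and $\delta=N^{-3\tau-1}$, and let $\mathbb B$ be the ball of radius $r/8$ about $0$. If $\lambda\geqslant\ep^{1/3}$, Lemma~\ref{lem:graph} applies directly to $H$, with $\mu=C\ep$.

Let $\lambda<\ep^{1/3}$. For complex $|y|<r$ and $0<|k|_1\leqslant N^3$,
\[
 |k\cdot h_p(y)|\geqslant\gamma N^{-3\tau}-CN^3r\geqslant\delta.
\]
Apply Lemma~\ref{lem:nf} with $U=\{0\}$ and $\cM=\{0\}$. Then $g=g(y)$. By Cauchy's estimate and \eqref{eq:N}, on $\T^n\times\mathbb B$,
\[
 \|g\|_{C^2}+\|\Psi^{\pm1}-\mathrm{id}\|_{C^1}\leqslant N^C\ep,
 \qquad \|f_*\|_{C^2}\leqslant N^C\ep\lambda^3.
\]
Thus Lemma~\ref{lem:graph} applies with $h_0=h+g$. Put $\cT=\Psi^{-1}(\cT_0)$.

In both cases $\cT$ is a Lipschitz graph $(q,p(q),\zeta(q))$ contained in $|y|\leqslant\sqrt\ep$, and $H=0$ on it. Since $\Psi$ is contact, $D\zeta=\lambda p$ almost everywhere. Hence $u=\zeta/\lambda$ is $C^{1,1}$ and $p=Du$. The other assertions follow because $\Psi(\T^n\times\{|y|\leqslant d\})\subset\T^n\times\mathbb B$.
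\end{proof}

Under (T), the invariant graph $K(\T^n)$ lies in $|y|\leqslant d$, so it equals $\cT$. Corollary~\ref{cor:qp} is therefore a consequence of Theorem~\ref{thm:main}.

\section{Passage through resonances}\label{sec:res}

Fix compact sets $G_1\subset\operatorname{int}G_2$ and $G_2\subset G$. In this section we assume $\lambda\leqslant C_0\ep$ for a fixed $C_0$, and we put
\[
 w=\ep^{2/5},\qquad T=w/\lambda.
\]
We write $\Pi_\cM$ for orthogonal projection onto $\cM$.

\subsection{The resonance weight}

\begin{lemma}\label{lem:measure}
For every subspace $\cM\subset\R^n$ and every $\theta>0$,
\[
 \bigl|\{y\in G_2:|\Pi_\cM h_p(y)|\leqslant\theta\}\bigr|\leqslant C\theta^{\dim\cM}.
\]
\end{lemma}

\begin{proof}
We may assume $\theta\leqslant\theta_0=(m/8M)^{1/2}$. Cover $G_2$ by finitely many balls in $G$ on each of which $h_p$ varies by at most $\theta_0$. On a ball that meets the set, (H1) gives $v\cdot h_{pp}v\geqslant\frac m2|v|^2$ for $v\in\cM$. So in this ball, each slice of the set parallel to $\cM\times\{0\}$ has diameter at most $4\theta/m$.
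\end{proof}

For $0<|k|_1\leqslant N^3$, define
\begin{equation}\label{eq:sigma}
 \psi_k=\frac{k\cdot h_p}{|k|},\qquad
 \sigma_k=C_1\sqrt\ep\,e^{-s_0|k|_1/4}+\ep^{1/2+\eta/5},\qquad
 b_k=\min\Bigl\{1,\frac{\sigma_k^2}{\psi_k^2}\Bigr\}.
\end{equation}
Let $Z$ be the set of $y\in G_2$ at which $|k\cdot h_p|\leqslant\ep^{0.38}$ for two linearly independent such vectors $k$. The resonance weight is
\[
 B=C_2\sum_{0<|k|_1\leqslant N^3}b_k+2\ep^{-0.01}\mathbf 1_Z.
\]
The constants $C_1,C_2$ are fixed in the proof of Proposition~\ref{prop:window}.

\begin{lemma}\label{lem:weight}
For every $r>0$,
\[
 \int_{G_2\cap\{|y|\leqslant r\}}B\,dy\leqslant C\sqrt\ep\exp\bigl(-cr^{-1/(\tau+1)}\bigr)+\ep^{1/2+\eta/10}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:measure} gives $|Z|\leqslant N^C\ep^{0.76}$ and
\[
 \int_{G_2}b_k\,dy\leqslant\int_0^1\bigl|\{y\in G_2:|\psi_k|\leqslant\sigma_kt^{-1/2}\}\bigr|\,dt\leqslant C\sigma_k.
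\]
Use this bound when $|k|_1^{\tau+1}>c/r$. For the other $k$, (H2) gives $|\psi_k|\geqslant\frac\gamma2|k|_1^{-\tau-1}$ on $|y|\leqslant r$, and so $b_k\leqslant N^C\ep$ there. Summing over $k$ proves the claim.
\end{proof}

\subsection{The estimate on one time interval}

\begin{proposition}\label{prop:window}
Every orbit with $y(0)=y_0\in G_1$ is defined on $[0,T]$, satisfies $|y(t)-y_0|\leqslant\ep^{0.39}$ there, and obeys
\begin{equation}\label{eq:window}
 |y(T)-y_0-wF(y_0)|\leqslant w\ep^{0.08}+\lambda\int_0^TB(y(t))\,dt.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the normal form.} Put $\omega_0=h_p(y_0)$. For $0\leqslant j\leqslant n+1$, put $\delta_j=w\ep^{-j\eta}$ and
\[
 \cM_j=\operatorname{span}\{k\in\Z^n:|k|_1\leqslant N^3,\ |k\cdot\omega_0|\leqslant\delta_j\}.
\]
These spaces increase, so $\cM_j=\cM_{j+1}=:\cM$ for some $j\leqslant n$. Write $\varpi=|\Pi_\cM\omega_0|$. Choose a basis of $\cM$ from the spanning set of $\cM_j$. Its Gram determinant is a positive integer, so the dual basis vectors have length at most $N^{3(n-1)}$. Hence $\varpi\leqslant nN^{3(n-1)}\delta_j$. Put
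\[
 R=N^{3n}\delta_j,\qquad r=\delta_{j+1}/N^4.
\]
Then
\begin{equation}\label{eq:scales}
 w+\varpi\leqslant CR/N^3,\qquad R\leqslant\ep^{0.39},\qquad R/r\leqslant\ep^{\eta/2}.
\end{equation}
On the complex ball $|y-y_0|<r$ we have $|k\cdot h_p|\geqslant\delta_{j+1}/2$ for $k\notin\cM$, $|k|_1\leqslant N^3$. Lemma~\ref{lem:nf} applies with $U=\{y_0\}$, $s=s_0$ and $\delta=\delta_{j+1}/2$, since $\delta r\geqslant\ep^{0.8}$. It gives $\widetilde H=h+g+f_*$. The map $\Psi$ moves $y$ by at most $\ep^{0.6}$, and $|D_yg|\leqslant C\ep/r\leqslant C\ep^{0.6}$ for $|y-y_0|\leqslant r/3$.

Until the last step, $y$ denotes the new coordinate, so $|y(0)-y_0|\leqslant\ep^{0.6}$. While $|y-y_0|\leqslant R$, equations \eqref{eq:field}--\eqref{eq:drift} and \eqref{eq:N} give
\begin{equation}\label{eq:motion}
 \dot y=\lambda F(y)-(g_q,0)+O(\lambda\ep^{0.6}),\qquad
 \frac d{dt}\widetilde H=\lambda Dh(y)\cdot F(y)+O(\lambda\ep^{0.6}),
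\end{equation}
with $g_q\in\cM$.

\emph{Step 2: confinement.} Write $y-y_0=(\Delta p,\Delta\zeta)$, and let $S=S(t)$ be the maximum of $|y-y_0|$ on $[0,t]$. We work with $t\leqslant T$ and $S\leqslant R$. By \eqref{eq:motion},
\begin{equation}\label{eq:slow}
 |\Delta\zeta|+|\Pi_{\cM^\perp}\Delta p|\leqslant Cw,\qquad\text{hence}\quad
 |\omega_0\cdot\Delta p|\leqslant Cw+\varpi S.
\end{equation}
Let $\ell=Dh(y_0)-(\Pi_\cM\omega_0,0)$ and $\Lambda=\widetilde H-h(y_0)-\ell\cdot(y-y_0)$. Since $\ell$ is orthogonal to $\cM\times\{0\}$,
\[
 \dot\Lambda=\lambda(Dh(y)-\ell)\cdot F(y)+O(\lambda\ep^{0.6})=\lambda\,O(S+\varpi+w).
\]
Taylor's formula and \eqref{eq:slow} give
\[
 \Lambda=\tfrac12\Delta p\cdot h_{pp}(y_0)\Delta p+O\bigl((w+\varpi)S+S^3+\ep\bigr).
\]
In particular $|\Lambda(0)|\leqslant Cw(w+\varpi)$, and so $|\Lambda(t)|\leqslant Cw(S+\varpi+w)$. Now (H1) and \eqref{eq:slow} yield
\[
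 S^2\leqslant C\bigl[(w+\varpi)S+(w+\varpi)^2+S^3+\varpi^2S^2\bigr].
\]
The last two terms can be absorbed, so $S\leqslant C(w+\varpi)\leqslant R/2$ by \eqref{eq:scales}. Thus the orbit exists on $[0,T]$ and stays within $R$ of $y_0$, in both systems of coordinates.

\emph{Step 3: the cases $\dim\cM\ne1$.} If $\cM=\{0\}$, then $g_q=0$. By \eqref{eq:motion}, the left side of \eqref{eq:window} is $O(wR+\ep^{0.6})=O(w\ep^{0.2})$, where $\ep^{0.6}$ accounts for the change of coordinates.

If $\dim\cM\geqslant2$, the original orbit lies in $Z$ throughout $[0,T]$, because $\delta_j+CN^3R\leqslant\ep^{0.38}$. The left side of \eqref{eq:window} is then at most $2\ep^{0.39}=2\ep^{-0.01}w\leqslant\lambda\int_0^TB\,dt$.

\emph{Step 4: a simple resonance.} Let $\cM=\R k$ with $k$ primitive. Write $\psi=\psi_k$, $\sigma=\sigma_k$, and $e=(k/|k|,0)\in\R^{n+1}$. Thus $\psi=Dh\cdot e$. Since $|\psi(y_0)|=\varpi$ is small, (H1) gives $m_0:=D\psi(y_0)\cdot e\geqslant m/2$. For $|y-y_0|\leqslant R$, let $\pi(y)$ be the nearby point of the line $y+\R e$ at which $\psi=0$. Then $\pi$ is smooth and
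\[
 y-\pi(y)=\bigl(\psi(y)/m_0+O(R^2)\bigr)e,\qquad D(h\circ\pi)(y)=Dh(\pi(y)).
\]
The second identity holds because $Dh(\pi(y))\cdot e=0$. Let $\bar g(y)$ be the angular mean of $g$, and introduce the pendulum energy
\[
 W=2m_0\bigl[\widetilde H-h(\pi(y))-\bar g(y_0)\bigr].
\]

We first compare $W$ with $\psi^2$. One has $2m_0[h(y)-h(\pi(y))]=\psi^2+O(R^3)$, and $R^3\leqslant\ep^{1.17}$. The harmonics of $g-\bar g$ are nonzero multiples of $k$, so $|g-\bar g|\leqslant C\ep e^{-s_0|k|_1/2}$ at real points. Also $|\bar g(y)-\bar g(y_0)|\leqslant C\ep R/r\leqslant C\ep^{1+\eta/2}$, and $|f_*|\leqslant2^{-N}\ep$. For a suitable $C_1$ in \eqref{eq:sigma}, it follows that
\begin{equation}\label{eq:W}
 |W-\psi^2|\leqslant\sigma^2.
\end{equation}
Next we differentiate $W$. The vector $(g_q,0)$ is parallel to $e$, so it is orthogonal to $Dh(\pi(y))$. Put $v=D\psi(y_0)\cdot F(y_0)$. By \eqref{eq:motion} and $R^2\leqslant\ep^{0.6}$,
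\begin{equation}\label{eq:Wdot}
 \dot W=2m_0\lambda\bigl[Dh(y)-Dh(\pi(y))\bigr]\cdot F(y)+O(\lambda\ep^{0.6})
 =2\lambda\psi v+O(\lambda\ep^{0.6}).
\end{equation}

Define $J=\sgn(\psi)(\sqrt W-2\sigma)$ where $W>4\sigma^2$, and $J=0$ elsewhere. By \eqref{eq:W}, $\psi^2\geqslant3\sigma^2$ on the first set and $\psi^2\leqslant5\sigma^2$ on the second. Hence $J$ is Lipschitz along the orbit, and $|J-\psi|\leqslant3\sigma$. On the first set, \eqref{eq:Wdot} gives
\[
 \dot J=\lambda\frac{|\psi|v+O(\ep^{0.6})}{\sqrt W},\qquad
 \Bigl|1-\frac{|\psi|}{\sqrt W}\Bigr|\leqslant\frac{C\sigma^2}{\psi^2}.
\]
On the second set, $\dot J=0$ almost everywhere and $b_k\geqslant1/5$. Since $\sigma\geqslant\ep^{0.51}$, in both cases
\[
 |\dot J-\lambda v|\leqslant C\lambda\bigl(b_k(y)+\ep^{0.09}\bigr).
\]
Integrating and using $\sigma\leqslant Cw\ep^{0.1}$, we find
\begin{equation}\label{eq:psi}
 |\psi(y(T))-\psi(y(0))-wv|\leqslant Cw\ep^{0.09}+C\lambda\int_0^Tb_k(y(t))\,dt.
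\end{equation}
On the other hand, \eqref{eq:motion} shows that $y(T)-y(0)=wF(y_0)+\beta e+O(wR)$ for some $\beta\in\R$. Therefore
\[
 \psi(y(T))-\psi(y(0))=wv+m_0\beta+O(R^2),\qquad R^2\leqslant w\ep^{0.38}.
\]
So $|\beta|$ is bounded by a constant times the right side of \eqref{eq:psi}.

Finally we return to the original coordinates. This moves $y$ by at most $\ep^{0.6}$, and hence changes $\psi$ by less than $\sigma$ and $b_k$ by a factor of at most $4$. We obtain \eqref{eq:window} for a suitable $C_2$.
\end{proof}

\section{Proof of the attraction theorem}\label{sec:proof}

Assertion (i) was proved in Proposition~\ref{prop:local}. By the same proposition, it remains to follow the orbits until they reach $|y|\leqslant d$.

The closure of the forward $\bar\varphi$-orbit of $Y$ is a compact subset of $\mathcal A$. Let $G_1$ and $G_2$ be its closed $\rho$- and $2\rho$-neighborhoods. After decreasing $\rho$, we have $G_2\subset\mathcal A$. Since $DF(0)=-I$,
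\begin{equation}\label{eq:stable}
 |\bar\varphi_t(y)|+|D\bar\varphi_t(y)|\leqslant Ce^{-t/2},\qquad y\in G_2,\ t\geqslant0.
\end{equation}

\subsection{Damping larger than the perturbation}

Let $\lambda\geqslant C_0\ep$. Since $\omega$ is Diophantine, there is $\chi(q)$ with $\|\chi\|_{C^2}\leqslant C$ such that $\omega\cdot D\chi-P(q,0)$ is constant. Put $\hat y=(p+\ep D\chi(q),\zeta)$. Using $D^2\chi\,\omega=P_q(q,0)$ in \eqref{eq:field}, we get
\[
 \frac{d\hat y}{dt}=\lambda F(\hat y)+O\bigl(\ep|\hat y|+\ep^2+\lambda\ep\bigr).
\]
While $\hat y\in G_1$, the nonlinear variation of constants formula and \eqref{eq:stable} give
\[
 |\hat y(t)-\bar\varphi_{\lambda t}(\hat y(0))|\leqslant C\ep\int_0^te^{-\lambda(t-t')/2}\bigl(|\hat y(t')|+\lambda\bigr)\,dt'.
\]
For $C_0$ large, the right side is at most $\rho/2$, so $\hat y$ never leaves $G_1$. Gronwall's inequality then gives $|\hat y(t)|\leqslant Ce^{-\lambda t/4}+C\ep$. Every orbit from $\T^n\times Y$ therefore reaches $|y|\leqslant d$. This proves (iii).

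\subsection{The exceptional set}\label{sec:exceptional}

Let $\lambda\leqslant C_0\ep$. Write $y_j=y(jT)$ and
\[
 S_j=\lambda\int_0^{jT}e^{\lambda t/2}B(y(t))\,dt.
\]
Suppose that $y_0\in Y$ and $y_0,\dots,y_{j-1}\in G_1$. We have
\[
 y_j-\bar\varphi_{jw}(y_0)=\sum_{i<j}\bigl[\bar\varphi_{(j-i-1)w}(y_{i+1})-\bar\varphi_{(j-i-1)w}(\bar\varphi_wy_i)\bigr].
\]
The segment from $y_{i+1}$ to $\bar\varphi_wy_i$ lies in $G_2$, and $\bar\varphi_wy_i=y_i+wF(y_i)+O(w^2)$. Proposition~\ref{prop:window} and \eqref{eq:stable} therefore give
\begin{equation}\label{eq:shadow}
 |y_j-\bar\varphi_{jw}(y_0)|\leqslant C_3\bigl(e^{-jw/2}S_j+\ep^{0.08}\bigr).
\end{equation}

Let $j_*$ be the least integer with $e^{-j_*w/2}\leqslant d/N$, so that $e^{j_*w}\leqslant N^C$. Call $x\in\T^n\times Y$ \emph{regular up to $j$} if $S_i\leqslant\rho/(2C_3)$ for all $i\leqslant j$. By \eqref{eq:shadow} and induction, such a point has $y_0,\dots,y_j\in G_1$, so $S_{j+1}$ is defined. For $j\leqslant j_*$, its orbit stays within $\rho$ of $\bar\varphi_{\lambda t}(y_0)$ and satisfies
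\begin{equation}\label{eq:decay}
 |y(t)|\leqslant Ce^{-\lambda t/2},\qquad 0\leqslant t\leqslant(j+1)T.
\end{equation}
In particular, a point regular up to $j_*$ reaches $|y|\leqslant d$ at time $j_*T$. From then on both $y(t)$ and $\bar\varphi_{\lambda t}(y_0)$ are small, and the conclusions of (ii) hold. Let $\cE$ be the set of the remaining points.

Denote by $E(t)$ the set of points regular up to $\lfloor t/T\rfloor$. For $x\in\cE$, consider the first $j\leqslant j_*$ with $S_j>\rho/(2C_3)$. Then $x\in E(t)$ for all $t<jT$. Consequently,
\[
 |\cE|\leqslant C\lambda\int_0^{j_*T}e^{\lambda t/2}\int_{E(t)}B(y(t))\,dx\,dt.
\]
By \eqref{eq:identities}, the Jacobian of $\varphi_t$ on $E(t)$ is at least $e^{-C\lambda t}$. We change variables by $\varphi_t$, replace $\lambda t$ by $t$, and use \eqref{eq:decay} and Lemma~\ref{lem:weight}. This gives
\begin{align*}
 |\cE|&\leqslant C\int_0^{j_*w}e^{Ct}\int_{G_2\cap\{|y|\leqslant Ce^{-t/2}\}}B\,dy\,dt\\
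 &\leqslant C\sqrt\ep\int_0^\infty e^{Ct}\exp\bigl(-ce^{t/(2\tau+2)}\bigr)\,dt+N^C\ep^{1/2+\eta/10}
 \leqslant C\sqrt\ep.
\end{align*}
Theorem~\ref{thm:main} is proved.\qed

\section{Two frequencies and arbitrarily small damping}\label{sec:two}

We now assume that $n=2$ and $h_p\ne0$ on $G$, and we allow any $\lambda\in(0,1]$. The sets $G_1,G_2$ are those of Section~\ref{sec:proof}. Fix $0<\nu\leqslant1/10$. For small $\mu>0$ put
\[
 N(\mu)=\lceil5\mu^{-a}\rceil,\qquad \mu_0=\mu,\qquad \mu_{i+1}=2^{-N(\mu_i)}\mu_i.
\]
The exponent $a$ is now chosen so that all powers $N(\mu)^C$ that occur are at most $\mu^{-\nu/2}$.

For a function $h_0(y)$, write
\[
 \kappa_{h_0}=\arg\partial_ph_0,\qquad \Theta_{h_0}=(h_0,\kappa_{h_0},\zeta).
\]
Let $v$ be the unit vector obtained by turning $h_p/|h_p|$ through $\pi/2$. Then $\partial_vh=0$, and $\partial_v\kappa_h=v\cdot h_{pp}v/|h_p|\geqslant m/|h_p|$ by (H1). So $D\Theta_h$ is invertible. Hence there is $c_1>0$ with the following property. If $U\subset G_2$ is a ball of radius at most $c_1$ and $\|h_0-h\|_{C^3}\leqslant c_1$ on $U$, then $\Theta_{h_0}$ is uniformly bi-Lipschitz on $U$, and the derivative of $\kappa_{h_0}$ in some fixed direction is at least $c$ on $U$.

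\subsection{An interval estimate for all damping values}

\begin{proposition}\label{prop:two}
Let $U\subset G_2$ be an open ball of radius at most $c_1$, let $\mu$ be small, and put $N=N(\mu)$. Let $h_0(y)$ and $f_0$ be holomorphic on $\cD(U;1/N,1/N)$, with $\|h_0-h\|_{C^3}\leqslant c_1$ and $|f_0|\leqslant\mu$ there. Put $w=\mu^{1/10}$ and $T=w/\lambda$. There is a set $Z\subset\T^2\times U$ with $|Z|\leqslant C\mu^{1/2-\nu}$ such that the following holds. Every orbit of $X_{h_0+f_0}$ with $y(0)=y_0\in U$ and $\dist(y_0,\partial U)>\mu^{1/20}$ satisfies $|y(t)-y_0|\leqslant Cw$ on $[0,T]$, and
\[
 |y(T)-y_0-wF_{h_0}(y_0)|\leqslant Cw\mu^\nu+C\lambda\int_0^T\mathbf 1_Z(x(t))\,dt.
\]
\end{proposition}

\begin{proof}
Put $\gamma_0=\mu^{1/2-\nu}$ and
\[
 \cC=\{\kappa\in\T:|k\cdot(\cos\kappa,\sin\kappa)|\geqslant\gamma_0|k|_1^{-3}\ \text{for all }k\in\Z^2\setminus\{0\}\}.
\]
Then $|\T\setminus\cC|\leqslant C\gamma_0$. We claim that there is a Lipschitz function $\hat\kappa:\T^2\times U\to\T$ such that
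\begin{equation}\label{eq:khat}
 |\hat\kappa-\kappa_{h_0}|\leqslant\gamma_0,\qquad
 \operatorname{Lip}(\hat\kappa-\kappa_{h_0})\leqslant C\mu^\nu,
\end{equation}
which is smooth near $\{\hat\kappa\in\cC\}$ and satisfies
\begin{equation}\label{eq:khatdot}
 X_{h_0+f_0}(\hat\kappa)=\lambda D\kappa_{h_0}\cdot F_{h_0}+O(\lambda\mu^\nu)
 \qquad\text{on }\{\hat\kappa\in\cC\}.
\end{equation}

\emph{Construction of $\hat\kappa$.} Put $N_i=N(\mu_i)$, $\delta_i=\gamma_0N_i^{-10}$, and $\varrho_i=\gamma_0N_i^{-14}$. Let $I$ be the first index with $N_I\mu_I\leqslant\lambda\mu^\nu$. For $i\leqslant I$ we construct a Lipschitz function $\hat\kappa_i$ on $\T^2\times U$, an open set $\cO_i\supset\{\dist(\hat\kappa_i,\cC)\leqslant2\varrho_i\}$, and an analytic contact map $\Psi_i$ on $\cO_i$. They have three properties:
\begin{itemize}
\item $\Psi_i$ carries $X_{h_0+f_0}$ to $X_{h_i+f_i}$, where $h_i=h_i(y)$;
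\item $h_i,f_i$ are holomorphic, with $|f_i|\leqslant\mu_i$, on $\cD(U_i;1/N_i,2\varrho_i)$, where $U_i$ is the $y$-projection of $\Psi_i(\cO_i)$;
\item $\hat\kappa_i=\kappa_{h_i}\circ\Psi_i$ on $\cO_i$.
\end{itemize}
We start with $\cO_0=\T^2\times U$, $\Psi_0=\mathrm{id}$ and $\hat\kappa_0=\kappa_{h_0}$. The estimates below keep $h_i$ within $C\mu^\nu$ of $h_0$ in $C^2$.

Let $i<I$, and let $U_i'$ be the $y$-projection of $\Psi_i(\{\dist(\hat\kappa_i,\cC)<2\varrho_i\})$. On the complex $\varrho_i$-neighborhood of $U_i'$,
\[
 |k\cdot\partial_ph_i|\geqslant c\gamma_0N_i^{-9}-CN_i^3\varrho_i\geqslant\delta_i,\qquad 0<|k|_1\leqslant N_i^3.
\]
Since $\lambda<N_i\mu_i\mu^{-\nu}$ and $\gamma_0^2=\mu^{1-2\nu}$, we also have $(\mu_i+\lambda)N_i^A\leqslant\delta_i\varrho_i$. Apply Lemma~\ref{lem:nf} on $\cD(U_i';1/N_i,\varrho_i)$ with $\cM=\{0\}$. It gives a map $\Psi$ and functions $h_{i+1}=h_i+g$ and $f_{i+1}=f_*$. Put $\Psi_{i+1}=\Psi\circ\Psi_i$.

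The difference $\Delta_i=\kappa_{h_{i+1}}\circ\Psi-\kappa_{h_i}$ is holomorphic on $\cD(U_i';1/(4N_i),\varrho_i/4)$ and is bounded there by $e_i=\mu_iN_i^{A+15}/\gamma_0$. Note that
\begin{equation}\label{eq:ei}
 e_0/\varrho_0\leqslant\mu^\nu,\qquad e_i/\varrho_i\leqslant\mu_i^{1/2}\quad(i\geqslant1).
\end{equation}
The $C^2$ norm of $g$ on $\cD(U_i';\cdot,\varrho_i/3)$ is at most $C\mu_i/\varrho_i^2\leqslant e_i/\varrho_i$. Choose a Lipschitz cutoff $\phi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. Define
\[
 \hat\kappa_{i+1}=\hat\kappa_i+\phi\bigl(\dist(\hat\kappa_i,\cC)/\varrho_i\bigr)\,\Delta_i\circ\Psi_i,
 \qquad \cO_{i+1}=\{\dist(\hat\kappa_{i+1},\cC)<\varrho_i/2\}.
\]
On $\cO_{i+1}$ we have $\dist(\hat\kappa_i,\cC)<\varrho_i/2+e_i<\varrho_i$, so the cutoff equals $1$. The three properties follow at stage $i+1$.

By Cauchy's estimate, the first map $\Psi$ has derivative at most $1/\mu$, and the later ones have derivative $I+O(\mu_i^{1/2})$. So $|D\Psi_i|\leqslant2/\mu$. The increment $\hat\kappa_{i+1}-\hat\kappa_i$ therefore has Lipschitz constant at most $C\mu^\nu$ for $i=0$, and at most $C\mu_i^{1/2}/\mu$ for $i\geqslant1$. Together with \eqref{eq:ei}, this proves \eqref{eq:khat} for $\hat\kappa=\hat\kappa_I$.

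On $\cO_I$, the derivative of $\hat\kappa$ along the flow is $(X_{h_I+f_I}\kappa_{h_I})\circ\Psi_I$. The contribution of $f_I$ is $O(N_I\mu_I+\lambda\mu_I/\varrho_I)=O(\lambda\mu^\nu)$. The rest is $\lambda(D\kappa_{h_I}\cdot F_{h_I})\circ\Psi_I$. Since $\Psi_I$ moves $y$ by at most $\gamma_0$, and $h_I$ is $C\mu^\nu$-close to $h_0$ in $C^2$, we obtain \eqref{eq:khatdot}.

\emph{Conclusion.} Put $Z=\{\hat\kappa\notin\cC\}$. By \eqref{eq:khat}, $\hat\kappa$ increases at a rate at least $c$ in a fixed direction of $y$. Hence $|Z|\leqslant C\gamma_0$.

Follow an orbit for $t\leqslant T$, as long as $|y-y_0|\leqslant\mu^{1/20}$. With a lift of $\hat\kappa$, the change of variables formula gives
\[
 \int_0^t\mathbf 1_\cC(\hat\kappa)\,\dot{\hat\kappa}\,dt'
 =\int_{\hat\kappa(x(0))}^{\hat\kappa(x(t))}\mathbf 1_\cC\,d\kappa
 =\hat\kappa(x(t))-\hat\kappa(x(0))+O(\gamma_0).
\]
The left side is controlled by \eqref{eq:khatdot}. By \eqref{eq:field}--\eqref{eq:drift}, the derivatives of $h_0+f_0$ and $\zeta$ along the flow equal $\lambda Dh_0\cdot F_{h_0}$ and $\lambda D\zeta\cdot F_{h_0}$, up to $O(\lambda N\mu)$. Therefore
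\[
 \Theta_{h_0}(y(t))-\Theta_{h_0}(y_0)=\lambda\int_0^tD\Theta_{h_0}F_{h_0}(y(t'))\,dt'
 +O\Bigl(\gamma_0+w\mu^\nu+\lambda\int_0^t\mathbf 1_Z\,dt'\Bigr).
\]
The right side is $O(w)$. So $|y-y_0|\leqslant Cw$, and the orbit continues up to time $T$. Linearizing $\Theta_{h_0}$ and freezing $F_{h_0}$ at $y_0$ costs $O(w^2)$. Since $\gamma_0+w^2\leqslant2w\mu^\nu$, the proposition follows.
\end{proof}

\subsection{Nested neighborhoods of the torus}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\ep_j$ be the sequence $\mu_j$ started at $\mu=\ep$, and put $N_j=N(\ep_j)$. Let $J$ be the first index with $\ep_J\leqslant\lambda^3$. If $J=0$, the result follows from Theorem~\ref{thm:main}(iii) and Corollary~\ref{cor:qp}. Assume $J\geqslant1$.

\emph{Coordinates.} For $0\leqslant j\leqslant J$ we construct contact coordinates and balls $\mathbb B_j$, with center $y_j^*$ and radius $d_j$. In these coordinates the Hamiltonian is $h_j(y)+f_j$ on $\cD(\mathbb B_j;1/N_j,1/N_j)$, with
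\[
 |f_j|\leqslant\ep_j,\qquad \|h_j-h\|_{C^3}\leqslant\sqrt\ep,\qquad |DF_{h_j}+I|\leqslant\tfrac14\ \text{ on }\mathbb B_j,
\]
and the torus $K(\T^2)$ is a $C^1$ graph lying in $|y-y_j^*|\leqslant d_j/8$. For $j=0$ we use the original coordinates and a small fixed ball about $0$.

Let $j<J$, so that $\lambda<\ep_j^{1/3}$. We first locate the torus more precisely. Along its orbits, $|\dot y|\leqslant C\ep_j^{1/3}$ and $|\dot q-\partial_ph_j(y)|\leqslant C\ep_j^{1/3}$. For $t=\ep_j^{-1/6}$ this gives
\[
 q(t)-q(0)=t\,\partial_ph_j(y(0))+O(1).
\]
By (T), the left side is also $t\omega+O(1)$. Hence $|\partial_ph_j-\omega|\leqslant C\ep_j^{1/6}$ on the torus. The Hamiltonian vanishes on an invariant Legendrian torus, so $|h_j|\leqslant\ep_j$ there. Also $D\zeta=\lambda p$ on the graph, so $\zeta$ varies by $O(\lambda)$. Thus $\Theta_{h_j}$, and with it $y$, varies by $O(\ep_j^{1/6})$ on the torus. Let $y_{j+1}^*$ be the value of $y$ at a maximum of $\zeta$ on the torus. At this point $p=0$, so
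\begin{equation}\label{eq:center}
 |F_{h_j}(y^*_{j+1})|\leqslant\ep_j,\qquad |\partial_ph_j(y^*_{j+1})-\omega|\leqslant C\ep_j^{1/6}.
\end{equation}

As in Proposition~\ref{prop:local}, apply Lemma~\ref{lem:nf} with $U=\{y^*_{j+1}\}$, $\cM=\{0\}$, $s=1/N_j$, $\delta=N_j^{-3\tau-1}$ and $r=N_j^{-3\tau-5}$. Put $d_{j+1}=r/8$, $h_{j+1}=h_j+g$ and $f_{j+1}=f_*$. The new change of coordinates differs from the identity by at most $N_j^C\ep_j$ in $C^1$, and $g$ obeys the same bound in $C^3$. These bounds have a small sum, so the required properties hold at stage $j+1$. Moreover, $|F_{h_{j+1}}(y^*_{j+1})|\leqslant N_j^C\ep_j$.

At stage $J$ we have
\[
 \|f_J\|_{C^2}\leqslant CN_J^2\ep_J\leqslant CN_J^2\ep_J^{1/3}\lambda^2,\qquad d_J\geqslant1/N_J.
\]
So Lemma~\ref{lem:graph} applies on $\mathbb B_J$. Its graph contains the torus $K(\T^2)$, and hence equals it. Every orbit that reaches $\T^2\times\mathbb B_J$ satisfies \eqref{eq:qp}.

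\emph{Passage from one ball to the next.} Let $Y_0=Y$. For $j\geqslant1$, let $Y_j$ be the ball $|y-y_j^*|\leqslant d_j/4$ in the $j$-th coordinates. We claim that for each $j<J$ there is a time $t_j$, with $e^{\lambda t_j}\leqslant N_j^C$, at which the orbits from $\T^2\times Y_j$ lie in $\T^2\times Y_{j+1}$, except for a set of measure $N_j^C\ep_j^{1/2-\nu}$.

For $j=0$, cover $G_1$ by finitely many balls as in Proposition~\ref{prop:two}, and let $Z$ be the union of the corresponding sets. Repeat Section~\ref{sec:exceptional} with $w=\ep^{1/10}$, with $B=C\mathbf 1_Z$, and with $C\ep^\nu$ in place of $\ep^{0.08}$. The last integral is now at most $N_0^C|Z|$. Since $|y_1^*|\leqslant\sqrt\ep$ and $d_1\geqslant N_0^{-C}$, the claim follows.

For $j\geqslant1$, apply Proposition~\ref{prop:two} in $\mathbb B_j$ with $\mu=\ep_j$. By \eqref{eq:center}, for $y\in\mathbb B_j$,
\[
 |y+wF_{h_j}(y)-y^*_{j+1}|\leqslant(1-w/2)|y-y^*_{j+1}|+w\ep_j.
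\]
Hence, at multiples $t$ of $T$, and as long as the orbit keeps a distance $d_j/4$ from $\partial\mathbb B_j$,
\[
 |y(t)-y^*_{j+1}|\leqslant\tfrac13d_je^{-\lambda t/2}+C\ep_j^\nu+C\lambda\int_0^t\mathbf 1_Z\,dt'.
\]
Let $t_j$ be the first multiple of $T$ with $e^{-\lambda t_j/2}\leqslant d_{j+1}/16$. If the last term stays below $d_{j+1}/16$, the orbit remains well inside $\mathbb B_j$, and at time $t_j$ it is within $d_{j+1}/8$ of $y^*_{j+1}$. It then lies in $\T^2\times Y_{j+1}$. For the other points, stop at the first multiple of $T$ at which this bound fails, as in Section~\ref{sec:exceptional}. Liouville's formula bounds their measure by $Cd_{j+1}^{-1}e^{C\lambda t_j}|Z|$. This proves the claim.

Finally, pull the $j$-th exceptional set back to time zero. This multiplies its measure by at most $Ce^{C\lambda(t_0+\dots+t_{j-1})}\leqslant N_j^C$. The total exceptional measure is therefore at most
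\[
 \sum_jN_j^C\ep_j^{1/2-\nu}\leqslant\ep^{1/2-2\nu}.
\]
Since $\nu$ is arbitrary, the theorem follows.
\end{proof}

\section{Optimality and the spin--orbit equation}\label{sec:examples}

In the following examples $\mathcal A$ can be made to contain any given ball $Y$, by taking $G$ large. We take $n\geqslant2$, let $\omega$ be Diophantine, and write $\ep'=e^{-s_0}\ep$.

\begin{example}[The order $\sqrt\ep$ and the threshold $\lambda\asymp\ep$]
Let $h=\omega\cdot p+\frac12|p|^2+\zeta$ and $\ep P=\ep'\cos q_1$. The angle $\phi=q_1-\pi$ satisfies
\[
 \ddot\phi=-\ep'\sin\phi-\lambda\dot\phi+\lambda\omega_1,
\]
so $E=\frac12\dot\phi^2-\ep'\cos\phi-\lambda\omega_1\phi$ is nonincreasing. Let $\lambda|\omega_1|\leqslant\ep'/10$. Then $E<-\ep'/2$ on the set $|\phi|\leqslant\frac12$, $|\dot\phi|\leqslant\frac12\sqrt{\ep'}$, whereas $E>-\ep'/2$ when $|\phi|=\pi/2$. Orbits from this set keep $|\phi|<\pi/2$ and $|p_1+\omega_1|\leqslant C\sqrt\ep$, so they do not approach $\cT$. For $Y$ large, $|\cE|\geqslant c\sqrt\ep$ whenever $\lambda\leqslant c\ep$. Thus (ii) and (iii) in Theorem~\ref{thm:main} are sharp.
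\end{example}

\begin{example}[The lower bound on the damping]
Keep the same $h$. By the box principle, there is a primitive $k\in\Z^n$ with $|k\cdot\omega|\leqslant c\ep$ and $|k|_1\leqslant C\ep^{-1/(n-1)}$. Put
\[
 \ep P=-\frac{(k\cdot\omega)(k\cdot p)}{|k|^2}+\ep_k\cos(k\cdot q),\qquad \ep_k=\tfrac12\ep e^{-s_0|k|_1}.
\]
Then $|P|\leqslant1$ if $c$ is small. The angle $\phi=k\cdot q$ satisfies
\[
 \dot\phi=k\cdot p,\qquad \ddot\phi=|k|^2\ep_k\sin\phi-\lambda\dot\phi.
\]
If $\lambda\leqslant\exp(-C\ep^{-1/(n-1)})$, the equilibrium $\phi=\pi$ is a focus.

Suppose that some $u\in C^{1,1}$ had an invariant graph. The component of $p$ orthogonal to $k$ is multiplied by $e^{-\lambda t}$ along orbits, so it vanishes on the graph. Hence $u$ depends only on $\phi$, and on the graph $\phi$ solves a first-order Lipschitz equation. Its solutions are monotone. But a nonconstant solution of the damped pendulum equation with bounded velocity on all of $\R$ runs from the saddle to the focus, and it oscillates there. This is a contradiction. So assertion (i) fails in this range, and no exponent $a>1/(n-1)$ is possible in Theorem~\ref{thm:main}.
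\end{example}

\begin{example}[The role of quasi-convexity]
Let $n=2$, $h=\omega\cdot p+p_1p_2+\zeta$, and $\ep P=\ep'\cos q_1$. Then $h_{pp}$ is invertible, but (H1) fails where $p_2=-\omega_1$. The equations include
\[
 \dot q_1=\omega_1+p_2,\quad \dot p_2=-\lambda p_2,\quad \dot p_1=\ep'\sin q_1-\lambda p_1.
\]
If $-p_2(0)/\omega_1\in[2,3]$, then $\dot q_1$ vanishes at some time $t_0$, and $q_1$ varies by less than $1/10$ for $|t-t_0|\leqslant c/\sqrt\lambda$. For two thirds of the initial angles, $|\sin q_1(t_0)|\geqslant1/2$. For $\lambda\leqslant c\ep$, such an orbit either leaves $G$ or changes $p_1$ by at least $c\ep/\sqrt\lambda$. Hence for $\lambda\ll\ep^2$, a set of initial data with measure bounded below leaves $G$. Thus (H1) cannot be replaced by Kolmogorov's nondegeneracy condition.
\end{example}

\begin{example}[The dissipative spin--orbit equation]
Let $V$ be real analytic on $\T^2$, and consider
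\begin{equation}\label{eq:spin}
 \ddot\phi+\ep V_\phi(\phi,t)=-\lambda(\dot\phi-\xi_1).
\end{equation}
For $\xi_1=\omega_1$, this is the closed $(q,p_1)$-subsystem of \eqref{eq:family} with $q=(\phi,t)$, $P=V$, and
\[
 h=\omega_1p_1+p_2+\tfrac12p_1^2+\zeta.
\]
On any bounded set, (H1) holds and $h_p\ne0$. Let $\omega=(\omega_1,1)$ be Diophantine, and fix a bounded range of initial velocities. By Fubini's theorem, our measure bounds pass to the variables $(\phi,t,\dot\phi)$.

For $\xi_1=\omega_1$ and $\exp(-\ep^{-a})\leqslant\lambda\leqslant1$, Theorem~\ref{thm:main} shows that all initial conditions in this range, except a set of measure $C\sqrt\ep$, converge to one invariant torus of \eqref{eq:spin}. Now choose $\xi$ as in \cite{TLZ}; necessarily $\xi_2=1$. Then Theorem~\ref{thm:two} shows that, for every $0<\lambda\leqslant1$, all initial conditions in the range, except a set of measure $\ep^{1/2-\nu}$, converge to a quasi-periodic solution with frequency $(\omega_1,1)$. In particular, the total probability of permanent capture into spin--orbit resonances tends to zero with $\ep$, uniformly in the dissipation.
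\end{example}

\end{document}
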